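# Vacuum Stability of Standard Model⁺⁺ for Arbitrary Scalar Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** SM⁺⁺ extends the Standard Model (SM) by a $U(1)$ gauge boson $Z''$ and a complex singlet $H''$. A one-loop scan found its vacuum stable only in bands of nonzero mixing angle $\alpha$, with singlet mass $500~{\rm GeV}\lesssim m_{h''}\lesssim8$ TeV. We replace the scan by an analytic two-loop argument. We show that the full running potential, mass terms included, is bounded below by a one-field potential that does not depend on the singlet couplings. We then bound that potential in closed form. For current central values of the SM parameters and $0.70\le g_1'(M_s)\le1$, the vacuum is stable up to the Planck scale for every $\alpha$ and $m_{h''}$ whose quartic couplings stay below one. We prove that this set includes $\alpha=0$. At one loop the comparison holds for any number of additional scalars with an arbitrary renormalizable potential.

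## I. Introduction

The Higgs mass is now known to one part in a thousand, $m_H=125.20(11)$ GeV. With $m_t=172.4$ GeV and $\alpha_s(m_Z)=0.1180$, the SM quartic coupling changes sign near $2\times10^{11}$ GeV. Keeping it positive up to the Planck scale would require $m_H>127.97$ GeV [1].

Anchordoqui *et al.* [2] studied this problem in SM⁺⁺, a D-brane model with string scale $M_s\lesssim M_{\rm Pl}$. They found stable solutions for $-0.35\lesssim\alpha\lesssim-0.02$ or $0.01\lesssim\alpha\lesssim0.35$, and none without mixing. The mechanism at work is the scalar threshold effect [3]. For a positive portal coupling its success depends on the field range over which the threshold acts [3,4].

Di Chiara, Keus and Lebedev later showed that a $Z'$ coupled to the Higgs doublet can stabilize it without mixing [5]. This is the mechanism we use. Their analysis is numerical and essentially one-loop. It takes the singlet couplings small and tests only the doublet direction. Two-loop scans have covered the classically conformal limit [6] and singlet portals [1], and further scans have mapped the mass–mixing plane of minimal $Z'$ models [7]. To our knowledge, no earlier result holds uniformly in the scalar couplings.

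Here we obtain such a result, for both signs of the portal and all field values. The method is a maximum principle of the kind used by Hamilton for the Ricci flow [8]. Its simplest instance, one-loop positivity in purely scalar theories, appears in [9].

In Sec. II we give the renormalization group (RG) equations and derive the comparison with a one-field potential. In Sec. III we solve the one-field problem and collect our conclusions.

## II. RG Evolution Equations of SM⁺⁺

Below $M_s$ two abelian factors survive. We label them by $q=(q_R,q_B)=\frac12(I_R,B-L)$, so that $Y=q_R+q_B$. Writing $S\equiv H''$, the charges are:

| $Q$ | $U$ | $D$ | $L_L$ | $E_R$ | $N_R$ | $H$ | $S$ |
|---|---|---|---|---|---|---|---|
| $(0,\frac16)$ | $(\frac12,\frac16)$ | $(-\frac12,\frac16)$ | $(0,-\frac12)$ | $(-\frac12,-\frac12)$ | $(\frac12,-\frac12)$ | $(\frac12,0)$ | $(-\frac12,\frac12)$ |

As in [2], only the top Yukawa coupling $Y_t$ is kept. With $X=|H|^2$ and $Z=|S|^2$, the potential is

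$$V=V_0+\mu_1^2X+\mu_2^2Z+\lambda_1X^2+\lambda_2Z^2+\lambda_3XZ. \tag{1}$$

We match to the SM at tree level, at any scale $m_Z\le\mu_0\le10$ TeV. We set the vacuum energy to zero there and neglect the weak-scale mass parameter, which does not affect the running of the quartics. Then

$$V(\mu_0)=\lambda X^2+\lambda_2\Big(Z-\frac{v_2^2}{2}+\frac{\lambda_3X}{2\lambda_2}\Big)^2,\qquad\lambda=\lambda_1-\frac{\lambda_3^2}{4\lambda_2}, \tag{2}$$

where $\lambda$ is the SM coupling and $\lambda_2>0$. Hence $V(\mu_0)\ge\lambda X^2$ for all $\alpha$ and $m_{h''}$.

Let $K$ be the abelian kinetic matrix, $G=K^{-1}$, and $G_{ab}=q_a^TGq_b$ for fields $a,b$. The string boundary condition of [2] is

$$K(M_s)={\rm diag}\Big(\frac1{4g_1'^2},\ \frac1{36g_3'^2}+\frac1{4g_4'^2}\Big),$$

and $g_Y^{-2}=K_{RR}+2K_{RB}+K_{BB}$. We use the abbreviations

$$u=Y_t^2,\quad z=g_3^2,\quad w=g_2^2,\quad x=G_{RR}=4G_{HH},\quad s=G_{SS},\quad p=G_{HS},$$

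$$\kappa=\frac1{16\pi^2},\qquad\mathsf D=\frac1\kappa\frac{d}{d\ln\mu},\qquad t=\ln\frac{\mu}{10~{\rm TeV}}.$$

$C_a$ denotes the total Casimir including couplings, for example $C_H=(3w+x)/4$. Summing over Weyl fermions $f$ and complex scalars $k$, define

$$F_{ab}=\sum_fG_{af}G_{fb},\qquad\Sigma_{ab}=\sum_kG_{ak}G_{kb},$$

$$P_a=\tfrac{10}3F_{aa}+\tfrac{11}3\Sigma_{aa},\qquad\Pi_{ab}=\tfrac{32}3F_{ab}+\tfrac{28}3\Sigma_{ab},\qquad T_a=G_{aQ}^2+G_{aU}^2+10G_{aQ}G_{aU}.$$

We specialize the general two-loop $\overline{\rm MS}$ equations [10], with kinetic mixing treated as in [11]. The gauge couplings obey

$$\begin{aligned}
\mathsf DK&=-2\hat b,\\
\hat b&=\sum_f(\tfrac23+2\kappa C_f)q_fq_f^T+\sum_k(\tfrac13+4\kappa C_k)q_kq_k^T-6\kappa u(q_Qq_Q^T+q_Uq_U^T),\\
\mathsf Dz^{-1}&=14+2\kappa\big[26z+2u-\tfrac92w-3(2G_{QQ}+G_{UU}+G_{DD})\big],\\
\mathsf Dw^{-1}&=\tfrac{19}3-2\kappa\big[\tfrac{35}6w+12z-\tfrac32u+\text{positive abelian terms}\big].
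\end{aligned} \tag{3}$$

The Yukawa coupling obeys

$$\begin{aligned}
\mathsf D\ln u={}&9u-6(C_Q+C_U)+2\kappa\Big[6\lambda_1^2+\tfrac12\lambda_3^2-12u\lambda_1-12u^2\\
&+u\big(36z+\tfrac{225}{16}w+\tfrac{69}4G_{QQ}+\tfrac{39}4G_{UU}+\tfrac{27}2G_{HH}\big)\\
&-\tfrac32(C_Q^2+C_U^2)+6C_H(C_Q+C_U)-\tfrac{21}2C_H^2\\
&-\tfrac{308}3z^2-\tfrac{19}8w^2+\tfrac12(P_Q+P_U)-F_{HH}-\tfrac12\Sigma_{HH}\Big].
\end{aligned} \tag{4}$$

For the potential, let $\phi$ denote the real scalar fields and $V''$ the Hessian, and put $\mathcal N_{ij}=V_{ikl}V_{jkl}$. Let $\theta^A$ be the Hermitian generators including couplings, $\mathcal M^2$ the vector mass matrix, and $1_H$ the projector on the doublet. Then

$$\begin{aligned}
\mathsf DV={}&\tfrac12{\rm tr}V''^2+\tfrac32{\rm tr}\mathcal M^4-6u^2X^2+\gamma_i\phi_i\partial_iV\\
&+\kappa\Big\{-\tfrac12{\rm tr}V''\mathcal N+{\rm tr}(C-3u1_H)V''^2+3\,{\rm tr}V''\theta^AV''\theta^A\\
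&\qquad+{\rm tr}V''\mathcal L+12u^2X^2\partial_X^2V+B_1X^2+B_2Z^2+B_3XZ\Big\}.
\end{aligned} \tag{5}$$

The matrix

$$\mathcal L=5\mathcal M^2_{AB}\theta^A\theta^B+\tfrac14(\{\theta^A,\theta^B\}\phi)(\{\theta^A,\theta^B\}\phi)^T$$

is positive semidefinite. The doublet anomalous dimension is $\gamma_H=3u-3C_H+\kappa(6\lambda_1^2+\frac12\lambda_3^2+\dots)$, where the omitted terms do not depend on $V$. The remaining terms are

$$\tfrac32{\rm tr}\mathcal M^4=\mathcal BX^2+12p^2XZ+6s^2Z^2,\qquad\mathcal B=\tfrac38\big[2w^2+(w+x)^2\big],$$

$$\begin{aligned}
B_1={}&30u^3-32zu^2-24G_{QU}u^2+u\big[w(6G_{HQ}+30G_{HU})-\tfrac94w^2-12T_H\big]\\
&+\tfrac{305}{16}w^3-\tfrac{289}{48}w^2x-\tfrac{75}{16}wx^2-\tfrac{15}{16}x^3-\tfrac14(w+x)\Pi_{HH},\\
B_2={}&-60s^3-s\Pi_{SS},\\
B_3={}&-60p^2(s+C_H)-2p\Pi_{HS}-12uT_S.
\end{aligned}$$

The part of (5) that involves only a doublet potential $LX^2$ is $f(L)X^2$, with

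$$\begin{aligned}
f(L)={}&24L^2+L(12u-9w-3x)-6u^2+\mathcal B\\
&+\kappa\big[-312L^3+144(C_H-u)L^2+A_1L+B_1\big],\\
A_1={}&-3u^2+30u(C_Q+C_U)-\tfrac{73}8w^2+\tfrac{39}4wx+\tfrac{69}8x^2+2P_H.
\end{aligned} \tag{6}$$

The quartic coefficients of (5) are

$$\begin{aligned}
\mathsf D\lambda_1={}&f(\lambda_1)+\lambda_3^2+\kappa\big[(8s-10\lambda_1-4\lambda_3)\lambda_3^2+20p^2\lambda_3\big],\\
\mathsf D\lambda_2={}&20\lambda_2^2+2\lambda_3^2-12s\lambda_2+6s^2+\kappa\big[(112s-240\lambda_2)\lambda_2^2\\
&+(16C_H-12u-20\lambda_2-8\lambda_3)\lambda_3^2+40p^2\lambda_3+(98s^2+2P_S)\lambda_2+B_2\big],\\
\mathsf D\lambda_3={}&\lambda_3(12\lambda_1+8\lambda_2+4\lambda_3+6u-6C_H-6s)+12p^2\\
&+\kappa\lambda_3\big[-11\lambda_3^2-(72\lambda_1+48\lambda_2)\lambda_3-60\lambda_1^2-40\lambda_2^2+(96C_H-72u)\lambda_1\\
&\qquad+(4C_H+4s-12u)\lambda_3+64s\lambda_2+A_3\big]+\kappa\big[p^2(120\lambda_1+80\lambda_2)+B_3\big],\\
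A_3={}&-\tfrac{27}2u^2+15u(C_Q+C_U)-\tfrac{145}{16}w^2+\tfrac{15}8wx+\tfrac{45}{16}x^2+25s^2+8p^2+P_H+P_S.
\end{aligned} \tag{7}$$

Removing $S$ and setting $G_{ab}=g_Y^2Y_aY_b$ reproduces the two-loop SM equations, which we use below $\mu_0$. The singlet gauge terms printed in [2] correspond to $|B-L|=2$. Here we use the actual charge, $|B-L|=1$.

We make three assumptions.

**(a) Inputs.** At $m_Z$, $g_Y=0.35727$, $g_2=0.65096$, and

$$0.96\le Y_t\le0.968,\qquad1.212\le g_3\le1.22,\qquad\lambda\ge0.1395.$$

This contains the central values $Y_t=0.967$, $g_3=1.2123$, $\lambda=0.13963$ obtained from 2024 data [12].

**(b) String boundary condition.** $M_s\le M_{\rm Pl}$, both $g_1'(M_s)$ and $g_4'(M_s)$ are at most one, and

$$\frac1{4g_1'^2(M_s)}+0.058\ln\frac{M_s}{10~{\rm TeV}}\le2.54. \tag{8}$$

**(c) Perturbativity.** Up to $M_s$, the quartics satisfy $|\lambda_i|\le1$. Also $u\le0.94$, $z\le1.49$ and $w\le0.424$, so these couplings do not grow beyond their weak-scale size.

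*Gauge couplings.* The one-loop part of $\hat b$ is $b=b_f+b_s$, with

$$b_f={\rm diag}(4,\tfrac83),\qquad b_s=\tfrac1{12}\begin{pmatrix}3&-1\\-1&1\end{pmatrix}.$$

From (3), $\hat b\ge0.99b>0$. So $K$ grows toward the infrared and $G\le4$ as a matrix. This gives $C_f\le3.1$ and $C_k\le2$, and hence

$$0.99b\le\hat b\le1.06b_f+1.16b_s.$$

It follows that $4.2\le\hat b_{RR}\le4.53$. The entry $\hat b_{RB}$ differs from the mean of the two bounds by at most half the geometric mean of the diagonal gaps, so $|\hat b_{RB}|\le0.22$.

Integrating down from $M_s$ gives $K_{RR}\le2.54-0.058t$ and $|K_{RB}|\le K_{RR}/15$. Integrating up from $m_Z$ gives $g_Y^{-2}\ge7.4-0.092t>\frac{32}{15}K_{RR}$, so $K_{BB}\ge K_{RR}$. Above $\mu_0$ we therefore have

$$x\le4,\qquad G_{BB}\le x,\qquad|G_{RB}|\le\frac x{15},\qquad\frac1x\le2.54-0.058t. \tag{9}$$

Since $\sum_fq_fq_f^T={\rm diag}(6,4)$ and $G\le\frac{16}{15}x$, these imply

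$$\begin{gathered}
G_{QQ}\le\frac x{36},\qquad0.238x\le G_{QQ}+G_{UU}\le0.317x,\qquad s\le\frac{8x}{15},\\
\frac{7x}{30}\le-p\le\frac{4x}{15},\qquad0\le\Pi\le77xG,\qquad P_a\le24.7xG_{aa}.
\end{gathered} \tag{10}$$

Equation (3) also gives $\mathsf Dw^{-1}\le19/3$ and $\mathsf Dz^{-1}\ge13.8$. Thus

$$w^{-1}\le2.549+0.0402t,\qquad w^{-1}\le2.06+0.46/z,\qquad w\ge0.25. \tag{11}$$

Eliminating $t$ between (9) and (11) gives $0.0402/x+0.058/w\le0.25$. By the Cauchy–Schwarz inequality,

$$x+2w\ge4\big(\sqrt{0.0402}+\sqrt{0.116}\big)^2>1.17. \tag{12}$$

*Comparison at one loop.* Let $L\ge0$, and suppose that $W=V-LX^2$ is non-negative everywhere and vanishes at a point $\phi$. There $\nabla W=0$, and both $M=W''$ and $M_0=(LX^2)''$ are positive semidefinite. We claim that

$$\mathsf DV(\phi)\ge f(L)X^2. \tag{13}$$

At one loop there are three contributions to check.

1. The anomalous dimensions act on $W$ through its gradient, and so drop out.
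2. The scalar loop exceeds its one-field value by $\Delta=\frac12{\rm tr}M^2+{\rm tr}M_0M\ge0$.
3. The matrix $\mathcal M^2$ is the doublet contribution plus a positive semidefinite matrix, so ${\rm tr}\mathcal M^4$ can only increase.

This proves (13) at one loop. We have used nothing about the number, representations or interactions of the extra scalars, except that they have no Yukawa couplings.

*Comparison at two loops.* Now take SM⁺⁺ with $L\le0.14$, and put $\delta=\lambda_1-L$. Non-negativity of $W$ gives $\delta,\lambda_2\ge0$.

Replacing $M_0$ by $M_0+M$ in the terms of (5) containing $C$, $\theta^A$ or $\mathcal L$ adds traces of products of positive semidefinite matrices. The $\partial_X^2$ term adds $24u^2\delta X^2$, and $\gamma_H$ increases. All these changes are non-negative. The term containing $1_H$ changes by at least $-6u\Delta\ge-5.7\Delta$.

For the pure gauge terms, (10) gives $B_2\ge-430s^2$. The three terms of $B_3$ are at least $-200p^2$, $-972p^2$ and $-135p^2$. Hence

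$$6s^2+\kappa B_2>0,\qquad12p^2+\kappa B_3>0. \tag{14}$$

It remains to control the term containing $\mathcal N$. At the zero, $W_X,W_Z\ge0$ and $XW_X=ZW_Z=0$. In the two radial directions,

$$M_{11}=W_X+4\delta X,\qquad M_{22}=W_Z+4\lambda_2Z,\qquad M_{12}=2\lambda_3\sqrt{XZ}.$$

The other diagonal entries are $W_X$ (three times) and $W_Z$.

If $XZ>0$ or $\lambda_3\le0$, positivity gives $\lambda_3^2\le4\delta\lambda_2$. If $Z=0<X$, then

$$W(0,Z')=\delta X^2+(W_Z-\lambda_3X)Z'+\lambda_2Z'^2\ge0$$

for all $Z'\ge0$. This gives $\lambda_3X\le W_Z+2\sqrt{\delta\lambda_2}\,X$. The case $X=0<Z$ is symmetric. Using $|\lambda_i|\le1$, in every case

$$\begin{aligned}
\lambda_3^2(X+Z)&\le4\delta X+4\lambda_2Z+2(W_X+W_Z),\\
\lambda_3^2X^2&\le8\delta X^2+{\rm tr}M^2.
\end{aligned} \tag{15}$$

The radial diagonal entries of $\mathcal N$ are

$$\mathcal N_{11}=96\lambda_1^2X+4\lambda_3^2(X+Z),\qquad\mathcal N_{22}=80\lambda_2^2Z+4\lambda_3^2(X+2Z).$$

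The Goldstone entries are $16\lambda_1^2X+4\lambda_3^2Z$ (three times) and $16\lambda_2^2Z+4\lambda_3^2X$. Hence $\|\mathcal N\|\le\mathcal N_{11}+\mathcal N_{22}$.

Let $\mathcal N_0$ and $\mathcal N_W$ be the same matrix built from $LX^2$ and from $W$. By (15), $\|\mathcal N_W\|\le36(M_{11}+M_{22})$. Since $M$ is a $6\times6$ matrix,

$${\rm tr}M\mathcal N_W\le36\sqrt{12}\,{\rm tr}M^2\le125\,{\rm tr}M^2.$$

We also have $\mathcal N\le11\mathcal N_0+1.1\mathcal N_W$, together with ${\rm tr}M_0M=24L\delta X^2$ and ${\rm tr}M\mathcal N_0=16L\,{\rm tr}M_0M$. Therefore

$$\begin{aligned}
\tfrac12{\rm tr}M\mathcal N&\le13\,{\rm tr}M_0M+68.8\,{\rm tr}M^2,\\
\tfrac12{\rm tr}M_0(\mathcal N-\mathcal N_0)&=3LX\big[112\delta(L+\lambda_1)X+4\lambda_3^2(X+2Z)\big]\\
&\le20\,{\rm tr}M_0M+2.1\,{\rm tr}M^2.
\end{aligned}$$

The sum is at most $142\Delta$. All negative two-loop scalar terms together are thus smaller than $148\kappa\Delta$, and the one-loop excess $\Delta$ outweighs them. This proves (13) at two loops.

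*Propagation.* Suppose $L(\mu)\ge0$ satisfies $\mathsf DL\le f(L)$, with $L\le0.14$ in the two-loop case. Then

$$V(\mu_0)\ge L(\mu_0)X^2\quad\Longrightarrow\quad V(\mu)\ge L(\mu)X^2\quad\text{for all }\phi\text{ and }\mu\ge\mu_0. \tag{16}$$

To see this, add $\epsilon(\mu/\mu_0)^{c\kappa}(\mu_0^2+\phi^2)^2$ to $V$. The resulting $W/(\mu_0^2+\phi^2)^2$ is initially positive. It extends continuously to infinite field, where the quartic part determines it.

At its first zero, (13) applies to the modified potential or to its quartic part. The strict margins above allow for the $O(\epsilon)$ shift of the couplings. The modification changes the right side of (5) by at most a fixed constant $c'$ times the added term. For $c>c'$ the derivative at the zero is then positive, which is impossible at a first zero. Letting $\epsilon\to0$ gives (16).

## III. Results and Conclusions

We now construct a positive $L$ with $\mathsf DL\le f(L)$, using $u$ as the evolution variable. The estimates hold while $\lambda_1\ge0$, a condition which the construction then preserves.

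*Top Yukawa coupling.* Below $\mu_0$, Eq. (3) gives $z\ge0.89$, $w\ge0.392$ and $0.1276\le g_Y^2\le0.136$. On the line $u=0.61z$,

$$\mathsf D\ln(u/z)\ge3.46z-2.31-0.83z^2>0.$$

Initially $u/z>0.61$, so $u>0.54$ throughout the SM regime.

Above $\mu_0$, Eq. (10) bounds the abelian terms in the bracket of (4) by $x(6.7u+3.05z+2.3x)$. In both regimes we obtain

$$-\mathsf D\ln u\ge\Xi+E,\qquad-\mathsf D\ln z\le14z+0.33z^2+0.03uz, \tag{17}$$

where

$$\Xi=15.95z-9.08u+0.15u^2-0.46uz+1.36z^2,$$

$$E=\begin{cases}4.5w+2.68g_Y^2,&\mu<\mu_0,\\4.5w+1.29x-0.03x^2-0.083,&\mu>\mu_0.\end{cases}$$

Below $\mu_0$, $E\ge2.1$. Above it, (12) gives $E\ge1.412+1.92w$. By (11), $E\ge1.89$ always, and $E\ge2.1$ when $z\ge0.643$.

We claim that

$$z\ge\underline z(u)\equiv1.37u+0.21u^2. \tag{18}$$

This holds at $m_Z$. On the curve $z=\underline z$, Eq. (17) gives

$$u^{-1}\mathsf D(z-\underline z)\ge E(1.37+0.42u)-8.78u+3.83u^2+2.19u^3+0.3u^4.$$

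For $u\le0.44$ take $E=1.89$. The right side is then decreasing and exceeds $0.01$ at $u=0.44$. For $u\ge0.44$ we have $\underline z>0.643$ and may take $E=2.1$. The polynomial is convex, and its minimum, near $u=0.64$, exceeds $0.01$. This proves (18), and it follows that $u$ decreases monotonically.

*The one-field bound.* Define $\ell(u)=0$ for $u<0.23$, and otherwise by the table below. In each row $\sigma$ is $u$ minus the left endpoint. The last column is derived in what follows.

| Range of $u$ | $\ell(u)$ | Lower bound on $f(\ell)-\mathsf D\ell$ |
|---|---|---|
| $[0.23,0.35)$ | $0.022\sigma+0.67\sigma^2$ | $0.037-0.965\sigma+5.24\sigma^2+30\sigma^3>0.004$ |
| $[0.35,0.54)$ | $0.0123+0.181\sigma+0.145\sigma^2$ | $0.050-0.932\sigma+4.17\sigma^2+9.6\sigma^3>0.006$ |
| $[0.54,0.94]$ | $0.052+0.237\sigma-0.043\sigma^2$ | $0.0186-0.215\sigma+0.87\sigma^2>0.005$ |

The small jumps at the nodes lower $\ell$ as $\mu$ increases, so they preserve (16). Put $j=u\ell'(u)$. On the three rows,

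$$\ell\le0.14,\qquad\ell\le0.15u,\qquad\ell'\ge0.022,\qquad|1.92j-3\ell|\le0.1.$$

In both regimes $A_1\ge80uz-3u^2$. Equations (6) and (17) then give

$$\begin{aligned}
f(\ell)-\mathsf D\ell\ge{}&j\Xi+24\ell^2+12u\ell-6u^2+\Psi\\
&+\kappa\big[30u^3-32zu^2+\ell(80uz-3u^2)-144u\ell^2-312\ell^3\big],\\
\Psi={}&\mathcal B-\ell(9w+3x)+jE+\kappa\hat B,
\end{aligned} \tag{19}$$

where $\hat B=B_1-30u^3+32zu^2$.

Above $\mu_0$, Eqs. (9) and (10) imply

$$\hat B\ge u(7.3wx-2.25w^2-0.96x^2-0.8xu)+19w^3-6.1w^2x-9.6wx^2-5.8x^3.$$

With this bound inserted,

$$\partial_x\Psi\ge0.75(w+x)-0.432-0.063x-0.111x^2,$$

which is positive for $1.17-2w\le x\le4$. We may therefore set $w=0.39+d$ and $x=0.39-2d$, with $-0.14\le d\le0.034$. The bracket multiplying $u$ in $\hat B$ is positive on this segment. Expanding the rest in $d$ gives

$$\Psi\ge0.341+2.16j-4.68\ell+1.1d^2-\big(0.117+|1.92j-3\ell|\big)|d|,$$

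and hence

$$\Psi\ge0.329+2.16j-4.68\ell. \tag{20}$$

Below $\mu_0$ only the last row occurs. There $\hat B>0$, and the rest of $\Psi$ increases with $w$ and $g_Y^2$. Their lower bounds give

$$\Psi\ge0.216+2.1j-3.92\ell. \tag{21}$$

Because $\ell\le0.14$, (20) implies (21). So (21) holds for the last row in both regimes.

Apart from $\Psi$, the right side of (19) increases with $z$, since $\ell'\ge0.022$. Setting $z=\underline z$ gives

$$\begin{aligned}
f(\ell)-\mathsf D\ell\ge{}&j(12.77u+5.42u^2+0.68u^3)+24\ell^2\\
&+\ell(12u+0.49u^2)-6u^2-0.13u^3+\Psi.
\end{aligned} \tag{22}$$

Insert (20) for the first two rows and (21) for the third, and expand in $\sigma$. In the first two rows the terms beyond $\sigma^3$ are positive and are dropped. In the third, the terms beyond $\sigma^2$ are bounded using $\sigma\le0.4$. This produces the last column of the table, whose convex polynomials have their minima near $\sigma=0.06$, $0.086$ and $0.12$.

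For $u<0.23$ we have $j=\ell=0$ and $\Psi\ge0.337$, so $f(0)\ge0.337-6.31u^2>0$.

At $m_Z$, $\ell\le\ell(0.968^2)<0.1394<\lambda$. All these inequalities are strict, so they survive the replacement $\ell\to\ell+\eta$ for some $\eta>0$. The SM evolution then keeps $\lambda\ge\ell+\eta$ up to $\mu_0$, and (2) supplies the initial condition for (16). We have arrived at the main result.

> Under (a)–(c), for every $\alpha$ and $m_{h''}$, the two-loop running potential satisfies
> $$V(H,H'';\mu)\ \ge\ \big[\ell(Y_t^2(\mu))+\eta\big]\,|H|^4 \tag{23}$$
> for all field values and all $\mu_0\le\mu\le M_s$.

*An explicit perturbative region.* Finally we show that the bound on the quartics in (c) is automatic in a region containing $\alpha=0$. Put $N=x/4$, so that $0.088\le N\le1$. We claim that the flow preserves

$$\lambda_1\le N,\qquad\lambda_2\le N,\qquad|\lambda_3|\le(1-0.3u)N. \tag{24}$$

Inside this region (23) applies, so $\lambda_1,\lambda_2\ge0$. From $\mathsf DG=2G\hat bG$ we get $\mathsf DN\ge33.6N^2$. We check the three boundaries using (7), (9) and (10).

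On $\lambda_1=N$, the one-loop terms of $\mathsf D\lambda_1$ are at most $25N^2-6(u-N)^2$. The two-loop terms are at most $1.35N^3+0.63N^2+0.91uN+0.01$. Hence $\mathsf D\lambda_1\le30N^2$.

On $\lambda_2=N$, the corresponding bounds are $23.8N^2$ and $6N^2$. Hence $\mathsf D\lambda_2\le30N^2$.

On the third boundary, use $p^2\le sN$, $\Pi_{HS}\le-14.2x^2$ and $T_S\ge-0.12x^2$ for $\lambda_3>0$. For $\lambda_3<0$, use (14). In both cases

$$\mathsf D\ln|\lambda_3|\le6.41u-4.5w+29.6N+3.34N^2.$$

Equations (11) and (12) give $4.5w+4N-3.34N^2\ge1.7$. Together with (17) and (18),

$$\mathsf D\ln\frac{(1-0.3u)N}{|\lambda_3|}\ge1.7-5.85u+4u^2+2.77u^3>0.$$

The flow points inward on all three boundaries, which proves (24).

Our conclusions are as follows.

- **Stability places no lower bound on the mixing.** Equation (23) implies $\lambda_1>0$, and $4\lambda_1\lambda_2>\lambda_3^2$ whenever $\lambda_3<0$. Also $\lambda_2>0$, because (7) and (14) give $\mathsf D\lambda_2>0$ at any zero of $\lambda_2$. These are the conditions tested in [2]. Under (a) and (b), the perturbative part of the $(\alpha,m_{h''})$ plane contains no unstable point.

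- **The bound covers finite field values.** No field configuration lies below the electroweak vacuum, for any field-dependent choice of $\mu$ between $\mu_0$ and $M_s$. The separate prescription for $\lambda_3>0$ used in [2,3] is not needed.

- **The allowed gauge couplings include the benchmark of [2].** Condition (8) holds for $g_1'(M_s)\ge0.46$, $0.52$ and $0.70$ when $M_s=10^{14}$ GeV, $10^{16}$ GeV and $M_{\rm Pl}$, respectively. The benchmark is $g_1'(M_s)=1$.

- **Zero mixing is stable.** At $\mu_0=10$ TeV we have $N\ge0.098$, while the SM coupling is $\lambda\simeq0.07$ [12]. For $\alpha=0$, $\lambda_2=m_{h''}^2/2v_2^2$ and $M_{Z''}^2=sv_2^2$. So (24) holds whenever $m_{h''}\le0.96M_{Z''}$, and also for nearby mixing angles of either sign. The opposite conclusion in [2] was obtained with one-loop running and the larger, tree-level value of $Y_t$.

- **The one-loop comparison is model independent.** Equation (16) holds for any extra scalars without Yukawa couplings and any renormalizable potential, with no smallness condition on its couplings. If $V\ge L|H|^4$ initially and the solution of $\mathsf DL=f(L)$ stays non-negative, the whole potential stays non-negative. The bound is attained when the extra scalars decouple, so it cannot be improved in general.

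- **Limitations.** We use the running potential with tree-level matching at a single scale. Finite loop corrections to the potential and to the thresholds are not included. Our perturbativity cut is stricter than the value $2\pi$ in [2]. Conditions (a) and (b) are sufficient but not necessary, and (a) does not cover the full experimental range of $m_t$ and $\alpha_s$.

Within these assumptions, the $Z''$ of SM⁺⁺ keeps the vacuum stable up to the string scale, and no perturbative choice of scalar couplings can undo this.
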